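% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}

\def\O{\Cal O}
\def\E{\Cal E}
\def\End{\Cal{E}\text{\rm nd}}
\def\tr{\operatorname{tr}}

\magnification=1200

\topmatter

\title
An Elementary Proof That Trace Forms Are Closed
\endtitle

\date
\enddate

\endtopmatter

\document

In [R, Theorem 3.1] Ran proved that the {\it trace form} of a family of
vector bundles on a compact complex space $X$ is closed. This is the
$H^2(\O_X)$--valued 2--form on the parameter space obtained by applying
the pairing
$$
H^1(\End(E))\otimes H^1(\End(E))\rightarrow H^2(\O_X),
\qquad x\otimes y\mapsto \tr(x\cup y)
$$
to Kodaira--Spencer classes. His proof rests on a construction of the
universal deformation by Jacobi complexes. Here we deduce the theorem from
the product rule and the fact that $a+b+c=0$ implies $a^3+b^3+c^3=3abc$.
The space $X$ may be singular or non--reduced, and Ran's assumptions that
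$E$ is simple and unobstructed are not needed.

The form is due to Mukai [M1], [M2], for abelian and K3 surfaces. The
shortest proofs of closedness known to us are of two kinds. The analytic
one (see [K]) obtains it from a constant form on a space of
$\bar\partial$--operators. This needs the Dolbeault description of the
family, and $X$ smooth. The algebraic one ([HL, Chapter 10], [KM], [B2]),
written for $X$ smooth and projective, constructs the Atiyah class of the
family, identifies the form with a K\"unneth component of the trace of its
square, and then proves or quotes that this trace is closed. There are also
longer direct computations [B1], [I]. The proof below uses no connections,
resolutions, characteristic classes or Hodge theory. Its whole computation
is the two displayed lines in the proof of Lemma 1.1.

\medskip

\subheading{Acknowledgment}
The formula in Lemma 1.1 is not new. It is a form of the
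Polyakov--Wiegmann identity [PW], and it expresses the cocycle condition for
the second Chern character in the complex of Bott, Shulman and Stasheff
[BSS]. The closest earlier work is that of Hosgood [H, \S3.3], Sharygin [Sh]
and Suzuki [Su, Example 3.1] on Chern forms, where the two cochains of our
\S3 appear. The identity is usually checked with the Maurer--Cartan
equation. We avoid this by treating the three transition matrices of a
triple intersection alike, so that the derivative to be computed has only
one term. We claim only this shortcut, and the observation that the
identity, applied along the parameter space alone, gives Ran's theorem in
full.

\medskip

\subheading{1.  Matrix Calculus}

\medskip

\subsubhead
{1.1.  Forms Along the Parameter Space}
\endsubsubhead

\medskip

Let $U$ be a complex space and $M$ a polydisc with coordinates
$t_1,\ldots,t_n$. By a {\it form} on $U\times M$ we mean a sum
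$\sum h_I\,dt_I$ with $h_I\in\O(U\times M)$, and $d$ denotes the exterior
derivative in the variables $t$ only. Thus $d^2=0$ and the product rule
holds, whatever the singularities of $U$. Matrices of forms are multiplied
using the wedge product of their entries. Since a 1--form commutes with a
2--form, square matrices of 1--forms satisfy
$$
\tr(xyz)=\tr(yzx).
\tag{1.1}
$$

\medskip

\subsubhead
{1.2.  Three Matrices with Product One}
\endsubsubhead

\medskip

Let $A,B,C$ be invertible matrices of functions on $U\times M$ with $ABC=1$.
Name the three terms of $d(ABC)=0$:
$$
a=(dA)BC,\qquad b=A(dB)C,\qquad c=AB(dC),\qquad a+b+c=0.
$$

\proclaim{Lemma 1.1}
$3\,d\tr(ab)=\tr(a^3)+\tr(b^3)+\tr(c^3)$.
\endproclaim

{\it proof.}  Since $BCA=CAB=1$, we have
$$
ab=(dA)(dB)C,\qquad abc=(dA)(dB)(dC)=d(ab).
$$
Now cube $-c=a+b$, take the trace, and collect the six mixed terms by (1.1):
$$
-\tr(c^3)-\tr(a^3)-\tr(b^3)=3\tr\bigl(ab(a+b)\bigr)=-3\tr(abc).
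$$
Together these give the lemma. \qed

\medskip

\subheading{2.  Families and Cocycles}

\medskip

Let $X$ be a compact complex space, $M$ a complex manifold, and $\E$ a
holomorphic vector bundle of rank $r$ on $X\times M$, with restriction $E_t$
to $X\times\{t\}$. Our assertions are local on $M$. As $X$ is compact, we
may therefore assume that $M$ is a polydisc and that $X$ has a finite cover
by Stein open sets $U_i$ with frames
$f_i:\O^r{\buildrel\sim\over\rightarrow}\E|_{U_i\times M}$. Put
$$
g_{ij}=f_i^{-1}f_j,\qquad \theta_{ij}=f_i\,(dg_{ij})\,f_j^{-1}.
$$
The $g_{ij}$ are the transition matrices, and the $\theta_{ij}$ are 1--forms
with values in $\End(\E)$. Differentiating $g_{ij}g_{jk}=g_{ik}$ gives
$\theta_{ij}+\theta_{jk}=\theta_{ik}$, and in particular
$\theta_{ki}=-\theta_{ik}$. The Kodaira--Spencer class of $v\in T_tM$ is by
definition
$$
\kappa(v)=[\theta_{ij}(v)]\in H^1(\End(E_t)).
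$$

We recall why a class in $H^2(\O_X)$ depending on $t$ may be differentiated
by differentiating a cocycle. Let $\check C^p\supset\check Z^p$ be the
Fr\'echet spaces of \v Cech cochains and cocycles of $\O_X$ for our cover.
A Stein cover computes the cohomology of $\O_X$ (Cartan--Leray), and for
compact $X$ this cohomology is finite--dimensional (Cartan--Serre); see
[GR]. So $\delta\check C^1$ has finite codimension in $\check Z^2$, and is
closed by the open mapping theorem. Hence the linear map
$\check Z^2\rightarrow H^2(\O_X)$, $z\mapsto[z]$, is continuous, and
therefore commutes with differentiation. Now a 2--cocycle $\omega$ of forms
on the sets $(U_i\cap U_j\cap U_k)\times M$ is a holomorphic form on $M$ with
values in $\check Z^2$. Thus $[\omega]$ is a holomorphic form on $M$ with
values in $H^2(\O_X)$, and
$$
d[\omega]=[d\omega].
\tag{2.1}
$$

\medskip

\subheading{3.  The Trace Form}

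\medskip

For $u,v\in T_tM$, the trace form of the family $\E$ is
$$
\tau_M(u,v)=\tr\bigl(\kappa(u)\cup\kappa(v)\bigr)
=\bigl[\tr\bigl(\theta_{ij}(u)\,\theta_{jk}(v)\bigr)\bigr]\in H^2(\O_X).
$$
It is alternating, because $\tr(xy)$ is symmetric and the cup product of
classes of degree one is anticommutative.

\proclaim{Theorem 3.1}
For every compact complex space $X$, complex manifold $M$ and holomorphic
vector bundle $\E$ on $X\times M$, the trace form $\tau_M$ is holomorphic
and $d\tau_M=0$.
\endproclaim

{\it proof.}  Put
$$
\omega_{ijk}=\tr(\theta_{ij}\theta_{jk}),\qquad
\eta_{ij}=\tr(\theta_{ij}^3).
$$
Then $\omega$ is a cocycle, being the trace of a cup product of cocycles, and
$[\omega](u,v)=\tau_M(u,v)-\tau_M(v,u)$. So $2\tau_M=[\omega]$, and $\tau_M$
is holomorphic.

Apply Lemma 1.1 to $(A,B,C)=(g_{ij},g_{jk},g_{ki})$. In the frame $f_i$ the
matrix of $\theta_{pq}$ is $g_{ip}(dg_{pq})g_{qi}$, so the matrices of
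$\theta_{ij},\theta_{jk},\theta_{ki}$ are exactly $a,b,c$. The lemma thus
reads
$$
3\,d\omega_{ijk}=\eta_{ij}+\eta_{jk}+\eta_{ki}
=\eta_{jk}-\eta_{ik}+\eta_{ij}=(\delta\eta)_{ijk}.
$$
By (2.1), $6\,d\tau_M=[\delta\eta]=0$. \qed

\medskip

\remark{Remark}
In [R, \S3] the Kodaira--Spencer classes are taken in the summand
$H^1(\goth{sl}(E_t))$ of $H^1(\End(E_t))$. If the determinant is fixed they
lie there already, and the form is the one above. If the determinant varies
and $\kappa$ is replaced by its traceless part, the resulting form is still
closed. Indeed the traceless parts $x_0,y_0$ of endomorphisms $x,y$ satisfy
$\tr(x_0y_0)=\tr(xy)-\frac1r\tr(x)\tr(y)$, and
$\tr(\theta_{ij})=d(\det g_{ij})/\det g_{ij}$ is the Kodaira--Spencer cocycle
of $\det\E$. So that form is the trace form of $\E$ minus $\frac1r$ times the
trace form of $\det\E$, and the theorem applies to both.
\endremark

\medskip

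\subheading{References}
\roster
\medskip

\item"[B1]"  Bottacin, F.: `Poisson Structures on Moduli Spaces of Sheaves
over Poisson Surfaces'.  Invent.~Math. {\bf 121} (1995), 421-436.

\item"[B2]"  Bottacin, F.: `Atiyah Classes and Closed Forms on Moduli Spaces
of Sheaves'.  Rend.~Sem.~Mat.~Univ.~Padova {\bf 121} (2009), 165-177.

\item"[BSS]"  Bott, R., Shulman, H., Stasheff, J.: `On the de Rham Theory of
Certain Classifying Spaces'.  Adv.~Math. {\bf 20} (1976), 43-56.

\item"[GR]"  Grauert, H., Remmert, R.: `Theory of Stein Spaces'.
Springer, 1979.

\item"[H]"  Hosgood, T.: `Simplicial Chern--Weil Theory for Coherent Analytic
Sheaves, Part II'.  arXiv:2003.10591.

\item"[HL]"  Huybrechts, D., Lehn, M.: `The Geometry of Moduli Spaces of
Sheaves'.  Second edition, Cambridge University Press, 2010.

\item"[I]"  Inaba, M.: `Smoothness of the Moduli Space of Complexes of
Coherent Sheaves on an Abelian or a Projective K3 Surface'.  arXiv:1002.0379.

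\item"[K]"  Kobayashi, S.: `Differential Geometry of Complex Vector Bundles'.
Iwanami and Princeton University Press, 1987.

\item"[KM]"  Kuznetsov, A., Markushevich, D.: `Symplectic Structures on Moduli
Spaces of Sheaves via the Atiyah Class'.  arXiv:math/0703264.

\item"[M1]"  Mukai, S.: `Symplectic Structure of the Moduli Space of Sheaves
on an Abelian or K3 Surface'.  Invent.~Math. {\bf 77} (1984), 101-116.

\item"[M2]"  Mukai, S.: `Moduli of Vector Bundles on K3 Surfaces, and
Symplectic Manifolds'.  Sugaku Expositions {\bf 1} (1988), 139-174.

\item"[PW]"  Polyakov, A.~M., Wiegmann, P.~B.: `Goldstone Fields in Two
Dimensions with Multivalued Actions'.  Phys.~Lett.~B {\bf 141} (1984),
223-228.

\item"[R]"  Ran, Z.: `On the Local Geometry of Moduli Spaces of Vector
Bundles'.  arXiv:alg-geom/9505026.

\item"[Sh]"  Sharygin, G.~I.: `Holonomy, Twisting Cochains and Characteristic
Classes'.  arXiv:0903.3561.

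\item"[Su]"  Suzuki, N.: `The Chern Character in the Simplicial de Rham
Complex'.  arXiv:1306.5949.

\endroster

\enddocument
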